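\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title[Metrics not determined by scalar invariants]{Pseudo-Riemannian metrics not determined by their scalar curvature invariants in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

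\begin{abstract}
We describe, in every signature and every dimension $n\ge3$, the analytic metrics that can be deformed without changing their scalar curvature invariants: they are the metrics with a degenerate Kundt filtration. A smooth metric with constant scalar invariants is, on a dense open set, locally homogeneous or of this kind. In signature $(2,2)$ its invariants need not be those of any locally homogeneous metric.
\end{abstract}

\maketitle

\section{Introduction}

Since Christoffel and Cartan it has been known that a metric is locally determined by the components of its curvature tensors $R,\nabla R,\dots$ in a moving frame. The complete contractions of products of these tensors, called \emph{scalar invariants}, do not involve a frame, and for Riemannian metrics they lose no information. Pr\"ufer, Tricerri and Vanhecke \cite{PTV} proved that a Riemannian metric with constant scalar invariants is locally homogeneous. Console and Olmos \cite{CO} showed that, more generally, the regular level sets of the invariants are the local isometry orbits.

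Both statements fail for indefinite metrics. Coley, Hervik and Pelavas \cite{CHP2,CHP3} proved that on four-dimensional Lorentzian manifolds the exceptions belong to the degenerate Kundt class. For their conjectures on Lorentzian metrics in higher dimensions see \cite{CHP1,CHP4,H1,AW}.

We are concerned with signature $(p,q)$, where $p$ and $q$ may both exceed one. Here the boosts form a group of higher rank, and exceptions occur outside the classical Kundt class. Hervik \cite{H2} showed that a metric of signature $(2,2)$ with vanishing invariants is of Kundt or Walker type. Hervik, Haarr and Yamamoto \cite{HHY} took up the problem of finding, in any signature, the metrics that can be deformed with all invariants fixed. Invariant theory provides a distinguished boost at each single point of such a metric. Assuming that it extends to a neighbourhood, they obtained a class of metrics that contains all known examples. Whether a structure of this kind is necessary was left open. We prove that it is, in the following coordinate-free form.

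\begin{dfn}\label{D:kundt}
A \emph{Kundt filtration} is a decreasing filtration $(F^a)_{a\in\mathbb Z}$ of $TM$ by subbundles such that $F^1\ne0$, $F^a=0$ for large $a$, $(F^a)^\perp=F^{1-a}$ and
\begin{equation}\label{e:kundt}
\nabla_XY\in F^{\,b+\min(a,0)}\quad\text{for } X\in F^a,\ Y\in\Gamma(F^b).
\end{equation}
It is \emph{degenerate} if $\nabla^jR\in F^0$ for all $j\ge0$, with respect to the induced filtration of tensors. A metric with such a filtration is called \emph{degenerate Kundt}.
\end{dfn}

Thus $F^1$ is totally null and is parallel along the totally geodesic foliation $F^0=(F^1)^\perp$. In Lorentzian signature this is the usual notion. For the metrics of \cite{HHY} the filtration is spanned by coordinate vector fields, whereas we do not ask the $F^a$ with $a<0$ to be integrable.

Our approach has a parallel in the work of Ezhov, Medvedev and Schmalz \cite{EMS} on homogeneous tube domains. Running Cartan's moving frame method, they observed that an open orbit forces an element of $\mathfrak{so}_{p,q}$ to rescale the first semi-invariant. The weights of this element then control all invariants of higher order. We apply similar weight arguments to the curvature tensors (Lemma \ref{L:weights}, Proposition \ref{P:open}). No symmetry is given in advance, so the scaling element has to be selected. Following Kempf \cite{K} we take the shortest one. Proposition \ref{P:short}, on which the rest depends, shows that this choice satisfies a differential equation.

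By an \emph{$\mathcal I$-deformation} of $g$ on an open set $U$ we mean a family of metrics $g_\tau$ on $U$, $0\le\tau\le1$, with $g_0=g$, whose jets at each point are continuous in $\tau$ and whose scalar invariants do not depend on $\tau$. In the first theorem all metrics and filtrations are real-analytic.

\begin{thm}\label{thm1}
Let $(M,g)$ be an analytic pseudo-Riemannian manifold of dimension $n\ge3$ and of any signature.
\begin{enumerate}
\item If $g$ is degenerate Kundt near $x$, then near $x$ it has an $\mathcal I$-deformation such that, for $\tau>0$, no germ of $g_\tau$ is isometric to a germ of $g$.
\item Suppose that no non-empty open subset of $M$ is degenerate Kundt, and let $g_\tau$ be an $\mathcal I$-deformation on an open set $U$. Then for each $\tau$ the germs of $g_\tau$ and $g$ at $y$ are isometric for all $y$ in a dense open subset of $U$.
\end{enumerate}
\end{thm}

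The same structure is the only obstruction to the theorems of \cite{PTV,CO}.

\begin{thm}\label{thm2}
Let $(M,g)$ be a smooth pseudo-Riemannian manifold of any signature. Near each point of a dense open set, either $g$ is degenerate Kundt, or the common level sets of the scalar invariants are submanifolds whose tangent spaces are spanned by local Killing fields. In particular, a metric with constant scalar invariants is degenerate Kundt or locally homogeneous near each such point.
\end{thm}

Two expectations from Lorentzian geometry fail in higher index, and the proofs have to avoid them. First, a boost of all curvature tensors at every point does not imply a degenerate Kundt filtration (Proposition \ref{P:CP}). Second, constant invariants need not come from a homogeneous model, in contrast to the Lorentzian picture of \cite{CHP1,HM}.

\begin{thm}\label{thm3}
The metric
\begin{equation}\label{e:ex}
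2\,du_1dv_1+2\,du_2dv_2+v_2^2\,du_1^2+v_1^2\,du_2^2
\end{equation}
has constant scalar invariants. No locally homogeneous four-dimensional metric has the same scalar invariants.
\end{thm}

Section \ref{S:frames} sets up the moving frame method and studies limits under boosts. Section \ref{S:kundt} collects properties of Kundt filtrations and proves the first part of Theorem \ref{thm1}. In Section \ref{S:short} we construct Kundt filtrations from shortest boosts. The proofs of Theorems \ref{thm1} and \ref{thm2} are completed in Section \ref{S:rigid}. The last section treats the two examples.

\section{Moving frames and boosts}\label{S:frames}

Let $V=\R^n$ carry the standard diagonal form $\eta$ of signature $(p,q)$. Put $G=O(p,q)$ and $K=G\cap O(n)$. The symmetric matrices in the Lie algebra $\g$ form a subspace $\p$, whose elements we call \emph{boosts}. A tensor is an element of a finite direct sum of tensor powers of $V\cong V^*$. All norms are Euclidean. A boost $\lambda$ acts on tensors as a self-adjoint operator, and $\wt_\lambda T$ denotes the least eigenvalue that occurs in $T$, with $\wt_\lambda0=+\infty$. Thus
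\[
\wt_\lambda T\ge c\iff \|\e^{-t\lambda}T\|\le \e^{-ct}\|T\|\ \text{ for all }t\ge0 .
\]
The tensors with this property form the filtration $F^c_\lambda$.

Let $P$ be the bundle of orthonormal frames of $(M,g)$. Tensor fields are maps on $P$ with $T(u\gamma)=\gamma^{-1}T(u)$ for $\gamma\in G$. We write
\[
J^k=(R,\nabla R,\dots,\nabla^kR)\colon P\to W^k,\qquad J=(R,\nabla R,\dots).
\]
A \emph{jet} is any sequence $w$ of tensors of these types, and $w^k\in W^k$ is its truncation. Each $z=(X,A)$ in $\fe=V\oplus\g$ defines a vector field on $P$. The derivative of $J$ along it is $D_Jz$, where
\[
D_wz=\iota_Xw-A\cdot w
\]
and $\iota_X$ inserts $X$ into the outermost derivative. The map $D_w$ is linear and equivariant in $w$. Its truncation $D^k_w\colon\fe\to W^k$ depends only on $w^{k+1}$. We put $\rk w=\operatorname{rank}D_w$.

A point is \emph{regular} if $\rk J$ is constant near it. Regular points form a dense open set, and over them $\ker D_J$ consists of the values of the lifts of local Killing fields. For a connected analytic metric $\rk J$ is constant, and two analytic germs with the same jet are isometric. See \cite{N} and \cite[Chapter 14]{O}.

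We use the following facts about the action of $G$ on a space of tensors $W$ \cite{B,L1,RS,HS}.
\begin{itemize}
\item[(I1)] The closure of an orbit $Gv$ contains exactly one closed orbit, and this orbit contains $\lim_{t\to\infty}\e^{-t\lambda}v$ for some boost $\lambda$. An orbit on which the norm has a critical point is closed. A real orbit is closed if and only if its complex orbit is closed.
\item[(I2)] The closed orbit in $\overline{Gv}$ does not change when $v$ runs through a connected set on which all invariant polynomials are constant. The invariant polynomials are generated by complete contractions.
\item[(I3)] Let $Gv$ be closed. Then the stabilizer $H$ of $v$ acts completely reducibly. Every invariant neighbourhood of $v$ contains an invariant open neighbourhood that is \emph{saturated}, i.e.\ contains the closures of its orbits. If $W=\g v\oplus W'$ is $H$-invariant, then for some $H$-invariant open $S$ with $0\in S\subset W'$ the map $[\gamma,s]\mapsto\gamma(v+s)$ is a diffeomorphism of $G\times_HS$ onto a saturated open set.
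\end{itemize}

For $y\in M$ let $\cl(g,y)$ be the sequence of the closed orbits contained in $\overline{GJ^k(u)}$, $k\ge0$, where $u$ is a frame at $y$. A jet $w$ is \emph{closed} if $Gw^k$ is closed for all large $k$. If $w_1^k$ and $w_2^k$ are conjugate for all large $k$, then so are $w_1$ and $w_2$, because the decreasing algebraic sets $\{\gamma\mid\gamma w_1^k=w_2^k\}$ stabilize.

\begin{dfn}
A boost $\lambda$ is \emph{admissible} for $w$ if $\wt_\lambda w^k\ge0$ for all $k$. The \emph{limit} $w_\lambda=\lim_{t\to\infty}\e^{-t\lambda}w$ is then the part of $w$ of weight zero, and $\rk w_\lambda\le\rk w$. An admissible boost is \emph{faithful} if $\rk w_\lambda=\rk w$.
\end{dfn}

A faithful boost is the leading term of an infinitesimal symmetry, and this restricts the weights of the invariants of all orders. Let $\fe_+\subset\fe$ be the sum of the positive eigenspaces of $\lambda$.

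\begin{lem}\label{L:weights}
Let $\lambda$ be faithful for $w=J(u)$. Then there is $z_+\in\fe_+$ with
\begin{equation}\label{e:scale}
\lambda\cdot w=D_wz_+ .
\end{equation}
Let $\ga\subset\p$ be an abelian subalgebra containing $\lambda$, and let $f$ be a tensor field that is an equivariant polynomial in $J$. Then every $\ga$-weight of $\nabla^jf(u)$ has the form $\mu_0+\alpha_1+\dots+\alpha_l$. Here $\mu_0$ is a weight of some $\nabla^{j'}f(u)$ with $j'\le j+l$ and $\mu_0(\lambda)=0$, and the $\alpha_i$ are weights of $\fe_+$.
\end{lem}

\begin{proof}
As the rank does not drop, $\ker D_{w_\lambda}$ is the limit of $\e^{-t\lambda}\ker D_w$. This limit is spanned by the lowest weight components of the elements of $\ker D_w$, and it contains $\lambda$. So $\ker D_w$ contains some $\lambda+z_+$, which gives \eqref{e:scale}.

Write $z_+=(X,A)$. Since $\nabla^jf$ is a polynomial in $J$, we have at $u$
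\[
\lambda\cdot\nabla^jf=\iota_X\nabla^{j+1}f-A\cdot\nabla^jf .
\]
Hence a weight $\mu$ of $\nabla^jf$ with $\mu(\lambda)>0$ is the sum of a weight of $\fe_+$ and a weight $\mu'$ of $\nabla^jf$ or $\nabla^{j+1}f$. We repeat this with $\mu'$. The value on $\lambda$ drops each time by at least a fixed amount and is never negative, so it reaches zero.
\end{proof}

\begin{prop}\label{P:closed}
If all admissible boosts of $w=J(u)$ are faithful, then one of them has a closed limit.
\end{prop}

\begin{proof}
Consider pairs of an admissible $\lambda$, possibly zero, and an abelian subalgebra $\ga\subset\p$ that contains $\lambda$ and annihilates $w_\lambda$. Choose one with $\dim\ga$ maximal. Let $\gq$ be the space of boosts that commute with $\ga$ and are orthogonal to it. Suppose that $\nu\in\gq\setminus\{0\}$ is admissible for $w_\lambda$. By Lemma \ref{L:weights} for $\ga+\R\nu$ and $f=R$, the boost $\lambda+\varepsilon\nu$ is admissible for $w$ if $\varepsilon>0$ is small, and its limit is $(w_\lambda)_\nu$. This limit is annihilated by $\ga+\R\nu$, which contradicts maximality.

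By compactness of the unit sphere, for large $k$ no $\nu\in\gq\setminus\{0\}$ has $\wt_\nu w^k_\lambda\ge0$. The function $\nu\mapsto\|\e^{-\nu}w_\lambda^k\|$ is convex on rays, so it is proper on $\gq$. We conclude as in Luna's criterion \cite{L2}. The centralizer of $\ga$ is $Z=(Z\cap K)\exp(\ga\oplus\gq)$, so $Zw_\lambda^k$ has a shortest vector $v$. Then $\langle Av,v\rangle=0$ for $A$ in the Lie algebra of $Z$. The same holds if $A\in\g$ has a non-zero $\ga$-weight, since $\ga v=0$. By (I1) the orbit $Gv$ is closed.
\end{proof}

Let $g$ be analytic, and use the normal coordinates given by a frame $u$ at $x$. The Taylor coefficients of $g$ are equivariant polynomials in $J(u)$. If $\lambda$ is admissible, we may discard their parts of positive weight. This leaves a convergent series, the \emph{limit metric} $g_\lambda$. It is the coefficientwise limit of the expansions of $g$ in the frames $u\e^{t\lambda}$. Its jet at the origin is $J(u)_\lambda$, and the linear maps $\e^{t\lambda}$ are local isometries of it.

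\begin{lem}\label{L:same}
If $g$ is analytic and $\lambda$ is faithful, then the germ of $g$ at $x$ is isometric to germs of $g_\lambda$ at points arbitrarily close to the origin.
\end{lem}

\begin{proof}
Let $u_0$ be the coordinate frame of $g_\lambda$ at the origin. For small $\zeta\in\fe_+$ let $u(\zeta)$ be its image under the time-one flow of $\zeta$. Let $w(\zeta)$ be the jet of $g_\lambda$ at $u(\zeta)$, and let $z(\zeta)\in\fe$ be the value there of the lifted Killing field $\lambda$. Then $D_{w(\zeta)}z(\zeta)=0$. Since the $\e^{t\lambda}$ are isometries,
\[
w(\e^{-t\lambda}\zeta)=\e^{-t\lambda}w(\zeta),\qquad z(\e^{-t\lambda}\zeta)=\e^{-t\lambda}z(\zeta)\qquad(t\ge0).
\]
Therefore $w(\zeta)$ has the limit $J(u)_\lambda$, and $z(\zeta)\in\lambda+\fe_+$. The lifted field commutes with the fields of $\fe$. So the differential of $z$ at $0$ is $\zeta\mapsto\lambda\cdot\zeta$, which is invertible on $\fe_+$.

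Replacing $u$ by $u\e^{t\lambda}$, we make $z_+$ in \eqref{e:scale} as small as we like. Then $\lambda+z_+=z(\zeta)$ for a small $\zeta$. The difference $\Delta=J(u)-w(\zeta)$ has only positive weights and satisfies $\lambda\cdot\Delta=D_\Delta z_+$. If all weights of $\Delta$ are at least $c$, this equation shows that they are at least $c+\wt_\lambda z_+$. Hence $\Delta=0$.
\end{proof}

\section{Kundt filtrations}\label{S:kundt}

Let $e_1,\dots,e_n$ be a local frame with integer weights $a_i$, not all zero, whose list is symmetric under change of sign. Let $F^a$ be spanned by the $e_i$ with $a_i\ge a$. Then $F$ is a Kundt filtration exactly when
\begin{align}
g(e_i,e_j)&=0&&\text{for }a_i+a_j>0,\label{e:K0}\\
g(\nabla_{e_i}e_j,e_k)&=0&&\text{for }a_j+a_k>0,\ a_i+a_j+a_k>0.\label{e:K1}
\end{align}
It is degenerate when in addition, for all $m$,
\begin{equation}\label{e:K2}
\nabla^mR(e_{i_1},\dots,e_{i_{m+4}})=0\quad\text{for }a_{i_1}+\dots+a_{i_{m+4}}>0 .
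\end{equation}
A Kundt filtration is parallel along $F^0$. In particular, $F^0$ and $F^1$ are integrable and have totally geodesic leaves.

\begin{lem}\label{L:bal}
Let $F$ be a Kundt filtration, $\Sigma$ a submanifold with $T\Sigma\oplus F^1=TM$, and $T$ a tensor field. Suppose that along $\Sigma$
\[
\nabla^jR\in F^0\ (j<m),\qquad\nabla^jT\in F^c\ (j\le m),\qquad\nabla^{m+1}_{X,\dots,X}T=0\ (X\in F^1).
\]
Then $\nabla^{m+1}T\in F^c$ along $\Sigma$. If $T$ is a function and $m\ge1$, the condition $T\in F^c$ is not needed.
\end{lem}

\begin{proof}
We must show that $\nabla^{m+1}_{X_0,\dots,X_m}T\in F^{c+a_0+\dots+a_m}$ for $X_i\in F^{a_i}$. By linearity we may assume that $X_i$ is tangent to $\Sigma$ whenever $a_i\le0$. By the Ricci identity, a transposition of two adjacent arguments adds contractions of $\nabla^lR\otimes\nabla^{m-1-l}T$, in which a function $T$ never occurs undifferentiated. These terms have the required weight, so the order of the arguments does not matter. If all $a_i$ are positive, we symmetrize and get zero. Otherwise we may assume $a_0\le0$, and then $\nabla_{X_0}\nabla^mT\in F^{c+a_0}$ by \eqref{e:kundt}.
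\end{proof}

The Lorentzian prototype of the next statement is in \cite{CHPP}.

\begin{cor}\label{C:finite}
Let $a_{\min}$ and $a_{\max}$ be the least and the greatest positive weight of a Kundt filtration, and let $ma_{\min}>4a_{\max}$. If $\nabla^jR\in F^0$ for $j\le m$, then the filtration is degenerate.
\end{cor}

\begin{proof}
For $X\in F^1$ the tensor $\nabla^m_{X,\dots,X}R$ has order four and lies in $F^{ma_{\min}}$, so it vanishes. Differentiating along a geodesic in a leaf of $F^1$ we get $\nabla^{m+1}_{X,\dots,X}R=0$. Lemma \ref{L:bal} gives $\nabla^{m+1}R\in F^0$, and we continue by induction.
\end{proof}

\begin{prop}\label{P:limit}
Let $F$ be an analytic degenerate Kundt filtration that equals $F_\lambda$ in a frame $u$ at $x$. Then, near the origin, $g_\lambda$ is degenerate Kundt and every value of $\cl(g_\lambda,\cdot)$ is a value of $\cl(g,\cdot)$.
\end{prop}

\begin{proof}
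Choose $\Sigma\ni x$ as in Lemma \ref{L:bal} and an adapted frame $e_i$ along $\Sigma$ that consists at $x$ of eigenvectors of $\lambda$. Extend it by parallel transport along the geodesics that leave $\Sigma$ in the directions of $F^1$. It stays adapted, and Lemma \ref{L:bal} gives $\wt_\lambda\nabla^je_i(u)\ge a_i$ for all $j$. So the Taylor coefficients of $e_i$ in normal coordinates have weights at least $a_i$. Hence the expansions of $\e^{a_it}e_i$ in the frames $u\e^{t\lambda}$ converge coefficientwise to an analytic frame. Equations \eqref{e:K0}--\eqref{e:K2} pass to the limit.

The scalar invariants of $g_\lambda$ have differentials in $F^0$, so they are constant on the leaves of $F^1$. They are also invariant under $\e^{t\lambda}$. The leaf through a point $y$ near the origin meets the sum of the non-positive eigenspaces of $\lambda$ at a point $y'$, and $\e^{t\lambda}y'$ tends to a point $y_0\in\ker\lambda$. By (I2), $\cl(g_\lambda,y)=\cl(g_\lambda,y_0)$. In the radially parallel frame the jet of $g$ at $y_0$ is $\sum_j\iota_{y_0}^jJ(u)/j!$. Its limit under $\lambda$ is the jet of $g_\lambda$ at $y_0$. Thus $\cl(g_\lambda,y_0)=\cl(g,y_0)$.
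\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
As $n\ge3$, the leaves of $F^1$ have codimension at least two. Choose functions $\varphi,\psi$ that vanish at $x$ and have independent differentials, with $\varphi$ constant on the leaves of $F^0$ and $\psi$ constant on those of $F^1$. By Lemma \ref{L:bal}, $\nabla^j\psi\in F^0$ and $\nabla^jd\varphi\in F^1$ for all $j\ge0$. For $t\in\R^L$ put
\[
g_t=g+h,\qquad h=(t_1\psi^2+\dots+t_L\psi^{L+1})\,d\varphi^2 .
\]
Since $d\varphi$ is null, the inverse of $g_t$ is $g^{-1}-h^\sharp$. A scalar invariant of $g_t$ therefore differs from that of $g$ by complete contractions of tensors $\nabla^iR$ and at least one tensor $\nabla^jh$. These products lie in $F^2$, so their contractions vanish.

Use the $g_t$-orthonormal frame obtained from a fixed $g$-orthonormal one by applying $1-\frac12h^\sharp$. Consider a direction in $\R^L$ whose first non-zero entry is the $i$th. In this direction the variation of $\nabla^{i-1}R(x)$ at $t=0$ is a non-zero multiple of $d\psi^{i-1}\otimes(d\psi\wedge d\varphi)^2$. Hence $t\mapsto J_t^L(y)$ is an immersion for $(t,y)$ near $(0,x)$. The solutions $(t,y,u)$ of $J^L_t(y)=J^L(u)$, $u\in P$, then lie in countably many submanifolds of dimension $n+\dim P$. If $L>n+\dim P+1$, some open ray from $0$ in $\R^L$ misses their projections. A short segment of this ray gives the deformation.
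\end{proof}

\section{The shortest boost}\label{S:short}

Fix a local orthonormal frame and countably many smooth tensor fields, $R$ among them. Let $\mathcal R$ be the $\mathbb Q$-algebra generated by their components, the connection coefficients and all iterated frame derivatives of these functions. We call a regular point $x$ \emph{generic} if each element of $\mathcal R$ that vanishes at $x$ vanishes near $x$. Boundaries of zero sets are nowhere dense, so generic points are dense by Baire's theorem.

\begin{lem}\label{L:generic}
Let $x$ be generic. Suppose that a system of polynomial equations in finitely many unknowns, with coefficients in $\mathcal R$, has a real solution at $x$. Then it has a solution by smooth germs with the following property: a polynomial over $\mathcal R$ in these germs and their frame derivatives that vanishes at $x$ vanishes near $x$. For analytic data the germs are analytic.
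\end{lem}

\begin{proof}
The germs of $\mathcal R$ generate a field $\Bbbk$ of germs. It is closed under differentiation, and evaluation at $x$ embeds it in $\R$. By the Hilbert basis theorem and the Tarski--Seidenberg principle, the system has a solution in a finite extension $\Bbbk(\theta)\subset\R$. Since $\theta$ is a simple root of its minimal polynomial, the implicit function theorem extends it to a germ that satisfies the same equation. This realizes $\Bbbk(\theta)$ as a field of germs, again closed under differentiation. Evaluation is injective on it.
\end{proof}

Let $\T$ be a countable set of pairs $(T,c)$ of a tensor field and a real number, containing all $(\nabla^jR,0)$. For $\delta>0$ we call $\T$ \emph{$\delta$-closed} if each of its members $(T,c)$ satisfies one of two conditions:
\begin{enumerate}
\item[(a)] for every $j$ there is $c_j\ge c-j\delta$ with $(\nabla^jT,c_j)\in\T$;
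\item[(b)] $T$ spans the image of a field $\Pi$ of rank one projections, and $(\nabla^j\Pi,0)\in\T$ for every $j$.
\end{enumerate}

\begin{prop}\label{P:short}
Let $\T$ be $\delta$-closed and let $x$ be generic for its tensor fields. Suppose that the set
\[
C=\{\lambda\in\p\mid\wt_\lambda T(x)\ge c\text{ for all }(T,c)\in\T\}
\]
is not empty. Then it has a unique shortest element $\lambda$. This element extends to a smooth field of boosts with constant eigenvalues. Its filtration $F$, indexed by real numbers, satisfies near $x$
\begin{equation}\label{e:approx}
\nabla_XY\in F^{\,b+\min(a-\delta,0)}\quad\text{for }X\in F^a,\ Y\in\Gamma(F^b).
\end{equation}
For each $(T,c)\in\T$ we have $T\in F^c$ on some neighbourhood of $x$.
\end{prop}

\begin{proof}
The set $C$ is closed, so the least norm $r$ of its elements is attained.

\textbf{1. An asymptotic estimate.} Let $\lambda,\mu\in C$ have norm $r$. Suppose that, as $t\to\infty$, we have $\gamma_t\to1$ in $G$ and, for each $(T,c)\in\T$, tensors $T_t\to T(x)$ with
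\begin{equation}\label{e:two}
\|\e^{-t\lambda}T_t\|=O(\e^{-ct}),\qquad\|\e^{-t\mu}\gamma_tT_t\|=O(\e^{-ct}).
\end{equation}
We claim that
\begin{equation}\label{e:sub}
\|\e^{-t\mu}\gamma_t\e^{t\lambda}\|\le\e^{o(t)} .
\end{equation}
The symmetric space $G/K$, with base point $o$, has non-positive curvature. The functions $\gamma K\mapsto\log\|\gamma^{-1}T_t\|$ are convex on its geodesics. Let $d_t$ be the distance between $\e^{t\lambda}o$ and $\gamma_t^{-1}\e^{t\mu}o$, and let $\e^{t\nu_t}o$ be their midpoint. Then
\[
\|\e^{-t\nu_t}T_t\|=O(\e^{-ct}),\qquad t^2\|\nu_t\|^2\le t^2r^2+o(t^2)-\tfrac14d_t^2 .
\]
If \eqref{e:sub} fails, then $d_t\ge\varepsilon t$ along a sequence, and along a subsequence $\nu_t\to\nu$ with $\|\nu\|<r$. For fixed $s\ge0$ and $T(x)\neq0$, convexity gives
\[
\log\|\e^{-s\nu_t}T_t\|\le\Bigl(1-\frac st\Bigr)\log\|T_t\|+\frac st\bigl(O(1)-ct\bigr).
\]
In the limit $\|\e^{-s\nu}T(x)\|\le\e^{-cs}\|T(x)\|$. So $\nu\in C$, which is impossible.

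\textbf{2. Uniqueness and smoothness.} For $\gamma_t=1$ and $T_t=T(x)$ the estimate \eqref{e:sub} gives $F^b_\lambda\subset F^b_\mu$ for all $b$. By symmetry the filtrations agree. Since the eigenspaces of a boost are orthogonal, $\lambda=\mu$.

The spectral projections $\pi_b$ of $\lambda$ are symmetric, mutually orthogonal idempotents with sum $1$ and given traces. They satisfy $\eta\pi_b\eta=\pi_{-b}$ and
\[
(\pi_{b_1}\otimes\dots\otimes\pi_{b_m})T=0\quad\text{for }(T,c)\in\T,\ b_1+\dots+b_m<c .
\]
Any real solution of these equations at $x$ gives an element $\sum b\pi_b$ of $C$ of norm $r$, so the solution is unique. Lemma \ref{L:generic} extends it to germs. The same lemma shows that it is enough to prove \eqref{e:approx} at $x$.

\textbf{3. The differential equation.} Let $\lambda X=aX$. Denote by $T(s)$ and $F(s)$ the values at $\exp_x(sX)$ in the parallel frame. Choose a smooth curve $\gamma(s)$ in $G$ with $\gamma(0)=1$ and $\gamma(s)F(s)=F(0)$. Fix $\beta>\max(\delta-a,0)$ and put $s=\e^{-\beta t}$, $T_t=T(s)$, $\gamma_t=\gamma(s)$, $\mu=\lambda$.

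The second estimate in \eqref{e:two} holds because $\gamma(s)T(s)$ is bounded and lies in $F_\lambda^c$. For the first one, in case (a), we use Taylor's formula
\[
T(s)=\sum_{j<l}\frac{s^j}{j!}\nabla^j_{X,\dots,X}T(x)+O(s^l).
\]
The $j$th term has weight at least $c-j\delta+ja$. Its image under $\e^{-t\lambda}$ is therefore $O(\e^{-ct-jt(\beta-\delta+a)})$, which is $O(\e^{-ct})$. So is the image of the remainder, if $l$ is large. In case (b) we have $T(s)=\kappa(s)\Pi(s)T(0)$ with $\kappa(s)\to1$. The tensor $\e^{-t\lambda}\Pi(s)$ is bounded by case (a), and the estimate follows from $\wt_\lambda T(0)\ge c$.

By \eqref{e:sub}, the block of $\gamma(s)$ that maps the eigenspace $b$ to the eigenspace $b'$ has norm at most $\e^{-t(b-b')+o(t)}$. This is $o(s)$ if $b-b'>\beta$. Hence $\gamma'(0)F^b\subset F^{b-\beta}$, that is, $\nabla_XY\in F^{b-\beta}$ for $Y\in\Gamma(F^b)$. Letting $\beta$ decrease to $\max(\delta-a,0)$ we obtain \eqref{e:approx}.
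\end{proof}

Next we remove the error $\delta$ and make the weights integral.

\begin{prop}\label{P:round}
For every $\delta>0$ let $\T_\delta$ satisfy the assumptions of Proposition \ref{P:short} at $x$, with shortest boost $\lambda_\delta$. Suppose that $\|\lambda_\delta\|\ge r_0>0$. Then there is a degenerate Kundt filtration near $x$.

It can be chosen equal at $x$ to $F_\nu$, where for some $\delta$ the boosts $\nu$ and $\lambda_\delta$ lie in an abelian subalgebra $\ga\subset\p$, $\langle\nu,\lambda_\delta\rangle>0$, and every $\ga$-weight $\alpha$ of $\fe$ with $\alpha(\nu)>0$ has $\alpha(\lambda_\delta)>2\delta$.
\end{prop}

\begin{proof}
Let $\ga\subset\p$ be a maximal abelian subalgebra, and let $e_i$ be a basis of $V$ consisting of weight vectors with weights $\epsilon_i$. After a smooth $K$-valued change of the moving frame, depending on $\delta$, the field $\lambda_\delta$ is a constant element of $\ga$. We view the $e_i$ as vector fields by means of this frame. Along a sequence $\delta\to0$ we have $\lambda_\delta/\|\lambda_\delta\|\to\lambda_0\ne0$.

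Choose $m$ with $ma_{\min}>4a_{\max}$ for the eigenvalues of $\lambda_0$. Let $\Xi$ be the finite set of sums of at most $m+4$ weights $\epsilon_i$. These forms are rational. So there is $\nu\in\ga$, with integer eigenvalues $a_i=\epsilon_i(\nu)$ and $\langle\nu,\lambda_0\rangle>0$, on which each $\xi\in\Xi$ has the same sign ($+$, $0$ or $-$) as on $\lambda_0$. In particular $ma_{\min}>4a_{\max}$ holds for $\nu$.

For a small $\delta$ in our sequence we have $\langle\nu,\lambda_\delta\rangle>0$, and $\xi(\nu)>0$ implies $\xi(\lambda_\delta)>2\delta$ for all $\xi\in\Xi$. Equation \eqref{e:K0} holds by construction. Equation \eqref{e:K1} follows from \eqref{e:approx}. Equation \eqref{e:K2} holds near $x$ for derivatives of order at most $m$, because $(\nabla^jR,0)\in\T_\delta$. It remains to apply Corollary \ref{C:finite}.
\end{proof}

\begin{cor}\label{C:jump}
Suppose that at a generic point $x$ some admissible boost is not faithful. Then there is a degenerate Kundt filtration near $x$ that is given at $x$ by a boost $\nu$ which is not faithful.
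\end{cor}

\begin{proof}
Let $\rho=\rk J(u)$ and $\rk J(u)_\lambda<\rho$. For large $k$ the tensor field $f=\bigwedge^\rho D^k_J$ is not zero at $x$. Let $Z_\alpha$ be the vector fields on $P$ given by a basis of $\fe$, and let $J^\mu$ be the components of $J$. Among the functions polynomial in $J$, consider the ideal generated by the $\rho\times\rho$ minors of $(Z_\alpha J^\mu)$. We have
\[
Z_\beta Z_\alpha J^\mu=Z_\alpha(Z_\beta J^\mu)+[Z_\beta,Z_\alpha]J^\mu .
\]
Here $Z_\beta J^\mu$ is linear in $J$, and the structure functions are polynomial in $R$. So the ideal is stable under all $Z_\beta$, and it contains the components of every $\nabla^jf$. Its elements tend to zero along $u\e^{t\lambda}$. Hence $\wt_\lambda\nabla^jf(u)>0$ for all $j$.

Let $\T_\delta$ consist of all $(\nabla^jR,0)$ and $(\nabla^jf,1-j\delta)$. It is $\delta$-closed. Only finitely many of the numbers $1-j\delta$ are positive, so $C$ contains a large multiple of $\lambda$. The condition $\wt f(x)\ge1$ bounds $\|\lambda_\delta\|$ from below. Proposition \ref{P:round} now gives the filtration.

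Suppose that $\nu$ is faithful, and put $\lambda'=\lambda_\delta-\varepsilon\nu$ with small $\varepsilon>0$. Decompose a weight of $\nabla^jf$ as $\mu_0+\alpha_1+\dots+\alpha_l$ by Lemma \ref{L:weights}, applied to $\nu$. Its value on $\lambda'$ is at least
\[
1-(j+l)\delta+l\delta=1-j\delta .
\]
In the same way the weights of $\nabla^jR$ are non-negative on $\lambda'$. So $\lambda'$ lies in $C$ and is shorter than $\lambda_\delta$, a contradiction.
\end{proof}

\section{Metrics without Kundt filtrations}\label{S:rigid}

Throughout this section $U\subset M$ is an open set, no non-empty open subset of which is degenerate Kundt. By Corollary \ref{C:jump} and Proposition \ref{P:closed}, at every generic point of $U$ some faithful boost has a closed limit. Among all closed limits of faithful boosts at regular points of $U$ we choose one, $w$, whose stabilizer $H$ has the least dimension. Let $x$ be the corresponding point and $\rho=\rk w$.

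Fix $k$ so large that $w^k$ and $w^{k+1}$ have closed orbits, $w^k$ has stabilizer $H$, and $D^k_w$ has rank $\rho$. Take $W'$, $S$ and $\Omega\cong G\times_HS$ as in (I3) for $w^k$. Then
\[
D^k_w(\fe)=\g w^k\oplus N,\qquad N=N_0\oplus N_1\subset W',
\]
where $N_0$ consists of the vectors fixed by the identity component $H^0$, and $N_1$ is its invariant complement. An equivariant projection $W'\to N$ defines a $G$-map $\Theta\colon\Omega\to G\times_HN$ into a manifold of dimension $\rho$. The map $d\Theta\circ D^k$ is surjective at $w^{k+1}$. So it is defined and surjective on a saturated neighbourhood $\Omega'$ of $w^{k+1}$.

Consider any metric whose $J^{k+1}$ takes values in $\Omega'$. It has the following properties.
\begin{itemize}
\item[(i)] Its jets and all their limits have rank at least $\rho$.
\item[(ii)] The frames with $J^k\in w^k+S$ form a principal $H$-bundle $Q$, and $\Theta\circ J^k$ induces an equivariant submersion $\pi=(\pi_0,\pi_1)\colon Q\to N_0\oplus N_1$. Where $\rk J=\rho$ we have $\ker d\pi\subset\ker D_J$.
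\item[(iii)] After a local choice of an $H^0$-subbundle $Q^0\subset Q$, the map $\pi_0$ descends to a submersion on the base. The finite set $H\pi_0(y)$ depends only on the value of $\cl$ at $y$, because it is a continuous invariant function on the saturated set $\Omega$.
\end{itemize}
This applies to $g$ on a neighbourhood $U'\subset U$ of $x$, on which we may assume that $\rk J=\rho$.

\begin{prop}\label{P:open}
The group $H^0$ has an open orbit $\mathcal O$ in $N_1$, whose complement is an algebraic set of codimension at least two.
\end{prop}

\begin{proof}
Suppose that $H^0$ has a non-constant complex polynomial semi-invariant on $N_1$. Taking a homogeneous component and multiplying it by its conjugate, we get a real one, $\sigma$, of degree $d>0$. Using an equivariant projection $W^k\to N_1$, we regard $\sigma$ as a linear form on the $d$th symmetric power of $W^k$. By complete reducibility there is an $H^0$-equivariant projection $\Pi_0$ of rank one with kernel $\ker\sigma$. On the finite covering $G\times_{H^0}S$ of $\Omega$ we have the $G$-maps
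\[
[\gamma,s]\mapsto\gamma\cdot\Pi_0,\qquad[\gamma,s]\mapsto\gamma\cdot\Pi_0(s^d).
\]
The choice of $Q^0$ gives an equivariant lift $\hat J$ of $J^k$ to this covering. By composition we obtain tensor fields $\Pi$ and $T$ near $x$. As $\pi$ is a submersion, $T\ne0$ on a dense open set.

Let $y$ be a point of this set that is generic for $R$, $\Pi$ and $T$. Let $u$ be a frame at $y$ and $\lambda$ a faithful boost with closed limit. The path $J^k(u\e^{t\lambda})$ converges in $\Omega$, so its lift converges to some $[\gamma,s]$. By the choice of $w$, the stabilizer of $s$ in $H$ has dimension at least $\dim H$. So $s$ is fixed by $H^0$, its $N_1$-component is zero, and $\Pi_0(s^d)=0$. This means that $\wt_\lambda T(u)>0$.

By the chain rule, $\nabla^j\Pi$ is a smooth function of $\hat J$ and $J^{k+j}$. It therefore converges along the path, and $\wt_\lambda\nabla^j\Pi(u)\ge0$. The pairs $(\nabla^jR,0)$, $(\nabla^j\Pi,0)$ and $(T,1)$ form a set that is $\delta$-closed for every $\delta$. Its set $C$ contains a multiple of $\lambda$ and does not contain $0$. By Proposition \ref{P:round}, $g$ is degenerate Kundt near $y$, contrary to our assumption.

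So all semi-invariants are constant. A rational invariant of a connected group is a quotient of semi-invariants, hence it is constant too. By Rosenlicht's theorem the complexification of $H^0$ has an open orbit in $N_1\otimes\C$. The complement of this orbit has no component of codimension one, as its equation would be a semi-invariant. The real points of the orbit thus form a connected set $\mathcal O$. All $H^0$-orbits in it are open, so there is only one.
\end{proof}

The orbit $\mathcal O$ is $H$-invariant, so $\pi_1\in\mathcal O$ is a condition on points of the base. It holds on a dense open set. For $g$ we denote this set by $U''\subset U'$. At such a point any vector in $\ker d\pi_0$ has a lift to $Q^0$ that lies in $\ker d\pi$. Together with (ii) this gives:
\begin{itemize}
\item[(iv)] For a metric of rank $\rho$, local Killing fields span $\ker d\pi_0$ wherever $\pi_1\in\mathcal O$.
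\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to verify the second alternative on a non-empty open subset of each $U$ as above. Take an open subset of $U''$ on which the differentials of the scalar invariants span a space of constant dimension. Their level sets there are submanifolds. By (I2) and (iii), $\pi_0$ is locally constant on them. By (iv), each of their tangent vectors is the value of a local Killing field. Conversely, Killing fields annihilate all scalar invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Let $\mathcal C$ be the class of connected analytic metrics of signature $(p,q)$ all of whose values of $\cl$ lie in $\cl(g,U'')$. Since $\Omega'$ is open and saturated, $J^{k+1}$ takes values in $\Omega'$ for every such metric, and (i)--(iv) apply. If the metric has rank $\rho$, then all its admissible boosts are faithful by (i). By Proposition \ref{P:closed} it then has a closed limit of rank $\rho$ at every point.

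\textbf{1. Metrics of rank $\rho$.} Let $g_1,g_2\in\mathcal C$ have rank $\rho$. Let $y_1,y_2$ be points at which $\pi_1\in\mathcal O$ and $\cl(g_1,y_1)=\cl(g_2,y_2)$. We show that the two germs are isometric.

Their closed limits are conjugate, so they have the same limit metric $g^*$. It has rank $\rho$, and (ii)--(iv) apply to it near the origin. By Lemma \ref{L:same} both germs occur in $g^*$ arbitrarily close to the origin. By (iii) they occur on the level set of $\pi_0$ through the origin. Take a small connected piece of this submanifold. Its part with $\pi_1\in\mathcal O$ is still connected, by Proposition \ref{P:open} and because $\pi$ is a submersion. By (iv) all germs of $g^*$ along this part are isometric.

\textbf{2. All metrics in $\mathcal C$ have rank $\rho$.} Otherwise let $g'\in\mathcal C$ have the least rank greater than $\rho$, and consider a generic point of $g'$. A closed limit at this point would be conjugate to a closed limit of $g$ at a point of $U''$, and so it would have rank $\rho$. By Proposition \ref{P:closed}, not all admissible boosts are faithful.

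Corollary \ref{C:jump} and Proposition \ref{P:limit} give a degenerate Kundt metric $g'_\nu\in\mathcal C$ of smaller rank, hence of rank $\rho$. By Step 1, its germ at a point with $\pi_1\in\mathcal O$ is isometric to a germ of $g$ in $U''$. This contradicts the assumption on $U$.

\textbf{3. Deformations.} For an $\mathcal I$-deformation on $U$ we have $\cl(g_\tau,y)=\cl(g,y)$ by (I2). So the components of $(U'',g_\tau)$ belong to $\mathcal C$. By Steps 1 and 2, the germs of $g_\tau$ and $g$ are isometric at each point of $U''$ where $g_\tau$ has $\pi_1\in\mathcal O$. These points form a non-empty open set. The argument applies to every open subset of $U$, which proves density.
\end{proof}

\section{Two examples in signature $(2,2)$}\label{S:ex}

\begin{proof}[Proof of Theorem \ref{thm3}]
The metric \eqref{e:ex} is invariant under the translations in $u_1,u_2$ and under the maps $(u,v)\mapsto(\e^{-t}u,\e^tv)$, whose generator we call $\lambda$. The origin lies in the closure of every orbit, so the scalar invariants are constant. A direct computation gives
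\begin{align*}
R(0)&=\pm\bigl((du_1\wedge dv_2)^2+(du_2\wedge dv_1)^2\bigr),\\
\Ric&=v_1^2\,du_1^2-4v_1v_2\,du_1du_2+v_2^2\,du_2^2 .
\end{align*}
We identify the cotangent space at the origin with $\R^2\otimes\R^2$ by
\[
du_1=a\otimes a',\quad du_2=b\otimes a',\quad dv_1=b\otimes b',\quad dv_2=-a\otimes b',
\]
where $a,b$ and $a',b'$ are the standard bases. Then $\g=\gsl_2\oplus\gsl_2'$ and
\[
R(0)=\pm(a^4+b^4)\otimes(a'\wedge b')^2,\qquad\nabla^2\Ric(0)=\Phi\otimes b'\otimes b'\otimes a'\otimes a',
\]
with $\Phi\ne0$.

Let $w$ be the jet at the origin. The quartic $a^4+b^4$ has distinct roots. So every admissible boost of $w$, and every element of $\g$ that annihilates $w$, lies in $\gsl_2'$. By the form of $\nabla^2\Ric(0)$, an admissible boost has $a'$ or $b'$ as an eigenvector, and an annihilating element has both. As boosts are symmetric, in either case it is a multiple of $\lambda$. Since $\lambda\cdot w=0$, (I1) shows that $w^k$ has a closed orbit for $k\ge2$.

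Let $(X,A)\in\ker D_w$. From $\nabla\Ric(0)=0$ we get $\iota_X\nabla^2\Ric(0)=0$, so $X$ is a combination of $\partial_{u_1}$ and $\partial_{u_2}$. If $X=0$, then $A\in\R\lambda$. Thus $\dim\ker D_w\le3$.

Now let $J$ be a jet of a four-dimensional metric with the same invariants. The complex orbit of $w^k$ is closed, so it lies in the closure of the $O(4,\C)$-orbit of $J^k$. Hence $\rk J\ge\rk w$ and $\dim\ker D_J\le3$. Such a metric has at most three independent local Killing fields, and it is not locally homogeneous.
\end{proof}

Our last result shows that boosts at all points do not suffice for the alternative in Theorem \ref{thm1}(1).

\begin{prop}\label{P:CP}
The pseudo-K\"ahler symmetric space $SU(1,2)/U(1,1)$ has a non-zero admissible boost at every point. No open subset of it is degenerate Kundt.
\end{prop}

\begin{proof}
The curvature is parallel, and its stabilizer is the holonomy algebra $\mathfrak u(1,1)$, which contains boosts. This algebra is closed under transposition and acts irreducibly on $\R^4$. The gradient of the norm on the orbit of $R$, taken at $R$, is a boost that commutes with $\mathfrak u(1,1)$. So it vanishes, and the orbit is closed by (I1).

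An admissible boost annihilates its limit, which is therefore conjugate to $R$. Hence the boost commutes with a complex structure and has eigenvalues $a,a,-a,-a$. For these weights \eqref{e:kundt} says that $F^1$ is a parallel field of null planes. This contradicts the irreducibility of the holonomy.
\end{proof}

\end{document}
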